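# Exact event generation for quark production in electron-ion collisions at finite coherence length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark production in electron-ion collisions is usually generated either as a local hard scattering followed by multiple collisions, or as the scattering of a frozen dipole. These pictures require the photon coherence length $\ell_c$ to be much shorter or much longer than the nucleus. We remove this restriction for the single-quark spectrum. At lowest order in $\gamma^*\to q\bar q$, to all orders in rescattering and at finite $N_c$, the cross section at any $\ell_c$ is the average of a perfect square over a classical chain of collisions. This yields an exact unit-weight algorithm that extends the collision sampling of the eHIJING generator. We recover both pictures as limits and bound the error of the local one. We also obtain the leading-logarithmic transverse momentum broadening of sea quarks in closed form. It equals the geometric value $\langle\hat qL\rangle$ times a factor that goes from $1$ at large $x_B$ to $3/5$ at small $x_B$, although the path through the nucleus doubles.

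## I. Introduction

Transverse momentum broadening in semi-inclusive deep inelastic scattering (SIDIS) is one of the main probes of cold nuclear matter at the Electron-Ion Collider (EIC) [1,2]. Its interpretation depends on where the observed quark is produced. That point is defined only to within the coherence length $\ell_c=1/(x_Bm_N)$, which passes through the size of a heavy nucleus in the EIC kinematic range.

When $\ell_c$ is short, the quark is produced on one nucleon and rescatters along the remaining path $L$. Its broadening is $\langle\hat qL\rangle$, where $\hat q$ is the jet transport coefficient [3,4]. We call this the *geometric picture*. The eHIJING generator of Ke, Zhang, Xing and Wang [1] is built on it and is restricted to $x_B\gg0.1/A^{1/3}$. When $\ell_c$ is long, a $q\bar q$ dipole crosses the whole nucleus [5,6], and different generators apply [7]. Radiative corrections to broadening have also been studied in the two regimes separately [8]. The authors of Ref. [1] propose to map $\hat q(x_B,Q^2)$ using broadening, and leave event generation between the two regimes as an open problem.

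Analytic treatments of finite coherence length exist. Kopeliovich, Raufeisen and Tarasov computed inclusive shadowing with a dipole Green function [9]. Zakharov [10] and Wiedemann [11] derived path integrals for transverse spectra, and Armesto, Domínguez and Romero recently applied such methods to DIS dijets [12]. The dipole and higher-twist approaches have been matched through twist four for direct photons [2,13]. These results are oscillatory integrals or power expansions, and do not supply probabilities for events.

Our method draws on the theory of the Landau-Pomeranchuk-Migdal effect, where QED radiation is written as a squared phase integral along a classical trajectory [14,15]. Averages over sampled collisions have also been used to evaluate medium-induced spectra [16,17]. We show that a representation of this type is exact for SIDIS in a non-Abelian medium. To our knowledge, it and the following consequences are new:

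- An algorithm that generates the quark spectrum with unit weights at any $\ell_c$, with shadowing and broadening treated together.
- A bound on the error of the geometric picture, valid at every opacity.
- A bound on the nuclear transverse-momentum-dependent (TMD) quark distribution at any $\ell_c$.
- A closed formula for the $x_B$ dependence that coherence introduces into the broadening.

Section II defines the framework. Section III derives the stochastic form of the cross section and its limits, and Section IV gives the algorithm. Section V treats the TMD distribution and broadening, Section VI the consequences for the EIC, and Section VII summarizes. Two longer proofs are in the appendices. All results are analytic.

## II. Overview of the framework

We work in the nuclear rest frame, with $t$ the coordinate along the photon direction and $\mathbf b$ the impact parameter. The nucleon density is $\rho(t,\mathbf b)$ and the thickness is $T=\int\rho\,dt$. For photon energy $\nu$, define $\Delta=1/\ell_c=Q^2/2\nu=x_Bm_N$.

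The photon splits into a quark of mass $m$, charge $e_f$ and energy fraction $z$, and an antiquark of fraction $\bar z=1-z$. With $\epsilon^2=z\bar zQ^2+m^2$, the energy denominator at transverse momentum $\mathbf p$ is
$$
E(\mathbf p)=\frac{p^2+\epsilon^2}{2z\bar z\nu}\ \ge\ \Delta. \tag{1}
$$
We write the standard photon wave functions [18] as real vectors, whose scalar product performs the spin sum:
$$
\psi_T=\frac{\big(\sqrt{z^2+\bar z^2}\,\mathbf p,\ m\big)}{p^2+\epsilon^2},\qquad
\psi_L=\frac{2z\bar zQ}{p^2+\epsilon^2}. \tag{2}
$$
The density of pairs in the photon is $\mathcal N|\psi|^2dz\,d^2p$, with $\mathcal N=N_c\alpha_{\rm EM}e_f^2/2\pi^2$. The following assumptions define the model, and "exact" below means exact within it.

*a. Parton dynamics.* The photon vertex is treated at lowest order, without gluon radiation. The partons exchange color and transverse momentum with the nucleus any number of times. Their transverse kinetic energies are kept.

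*b. Collision kernel.* The quark-nucleon cross section for a transfer $\mathbf q$ is $w(\mathbf q)\,d^2q$. The kernel is nonnegative and isotropic, and $\sigma_0=\int d^2q\,w$ and $\hat q=\rho\int d^2q\,q^2w$ are finite. An example is the eHIJING kernel $w=(C_F/d_A)\,\alpha_s\phi_g/q^2$, with its infrared cutoff and with $Q_s$ fixed independently of the production point.

*c. Nuclear medium.* Color fields at different $t$ are independent, as in the McLerran-Venugopalan model [19], and transverse density gradients are neglected. The Wilson lines of a layer $dt$ have the averages
$$
\overline{U(\mathbf x)U^\dagger(\mathbf y)}=\overline{U^\dagger(\mathbf y)U(\mathbf x)}=1-\rho\,dt\,v(\mathbf x-\mathbf y),\qquad
v(\mathbf r)=\int d^2q\,w(\mathbf q)\big(1-e^{i\mathbf q\cdot\mathbf r}\big), \tag{3}
$$
for any $N_c$. In momentum space, $v$ is the positive operator
$$
(vF)(\mathbf p)=\int d^2q\,w(\mathbf q)\,[F(\mathbf p)-F(\mathbf p-\mathbf q)]. \tag{4}
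$$

Assumption (c) requires $\ell_c$ to exceed the size of a nucleon, which means $x_B\ll0.2$. It places no condition on the ratio of $\ell_c$ to the nuclear radius $R_A$. The framework therefore covers the region left open in Ref. [1].

## III. Multiple collisions at finite coherence length

### A. The two-time formula

We first rederive the relevant case of the spectrum of Ref. [10] in momentum space. Let $G=G_q\otimes G_{\bar q}$ propagate the pair in a fixed color field. The outgoing state is
$$
-i\int dt\,e^{-\eta|t|}e^{i\Delta t}\,G(\infty,t)|\Phi\rangle,\qquad \eta\to0^+,
$$
where $|\Phi\rangle$ is a color singlet with zero total transverse momentum and relative wave function $E\psi$.

Let $F$ be a test function of the final quark momentum $\mathbf k$. Suppose the pair is created at $t_1$ in the amplitude and at $t_2>t_1$ in its conjugate. The antiquark is unobserved, so its propagators after $t_2$ cancel by unitarity. This leaves
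$$
e^{-i\Delta(t_2-t_1)}\,\langle\Phi|\,\big[G_q^\dagger FG_q\big](\infty,t_2)\ G(t_2,t_1)\,|\Phi\rangle .
$$
The fields before and after $t_2$ can be averaged separately.

*After $t_2$.* Decompose $F$ into translations $e^{i\mathbf p\cdot\mathbf r}$. These commute with free propagation and satisfy
$$
U^\dagger(\mathbf x)\,e^{i\mathbf p\cdot\mathbf r}\,U(\mathbf x)=U^\dagger(\mathbf x)U(\mathbf x+\mathbf r)\,e^{i\mathbf p\cdot\mathbf r}.
$$
By Eq. (3), each layer turns a color-blind function of momentum into another one. Iterating from the last layer replaces $F$ by $P_{t_2}F$, where $P_t=\exp(-v\int_t^\infty\rho\,dt')$.

*Between $t_1$ and $t_2$.* A layer acts on the singlet as $U(\mathbf x_q)U^\dagger(\mathbf x_{\bar q})$. Its average preserves the singlet and depends only on the relative position. The total momentum stays zero, so the relative momentum equals the quark momentum. Including the photon phase, the averaged propagator obeys
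$$
\partial_t\mathcal K(t,t_1)=-(iE+\rho v)\,\mathcal K(t,t_1),\qquad \mathcal K(t_1,t_1)=1. \tag{5}
$$

Adding the opposite time ordering gives
$$
\int d^2k\,F\,\frac{d\sigma_A}{dz\,d^2k}=\mathcal N\!\int\! d^2b\ 2\,\mathrm{Re}\!\int_{t_1<t_2}\!\!dt_1dt_2\,e^{-\eta(|t_1|+|t_2|)}\!\int\! d^2p\,(P_{t_2}F)\,E\psi\cdot\big[\mathcal K(t_2,t_1)E\psi\big]. \tag{6}
$$

### B. A stochastic version of the cross section

The key property of Eq. (6) is that the same operator $v$ acts before and after $t_2$. A single classical process can therefore represent both stages.

At fixed $\mathbf b$, draw collisions $(t_j,\mathbf q_j)$, with $t_1<\dots<t_n$, from a Poisson process of intensity $\rho\,w\,dt\,d^2q$ along the *entire* chord. Their mean number is $\chi=\sigma_0T$. Denote the average by $\mathbb E$, and define
$$
\mathbf p(t)=\mathbf k-\sum_{t_j>t}\mathbf q_j,\qquad \theta(t)=\int_0^tE\big(\mathbf p(t')\big)\,dt'. \tag{7}
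$$
Let $\mathbf p_{j-1}$ and $\mathbf p_j$ be the momenta just before and after collision $j$, so that $\mathbf p_n=\mathbf k$. Our main result is
$$
\boxed{\ \frac{d\sigma_A}{dz\,d^2k}=\mathcal N\int d^2b\ \mathbb E\,|\mathcal M|^2,\qquad
\mathcal M=\sum_{j=1}^n a_j\,e^{i\theta(t_j)},\qquad a_j=\psi(\mathbf p_j)-\psi(\mathbf p_{j-1}).\ } \tag{8}
$$

To prove it, call the two vertex times in Eq. (6) $s<s'$. Exponentiate the loss term of Eq. (4), which gives the Poisson no-collision probability, and iterate the gain term. Then
$$
[\mathcal K(s',s)H](\mathbf p)=\mathbb E\Big[e^{-i\int_s^{s'}E\,dt}\,H\Big(\mathbf p-\!\!\sum_{s<t_j<s'}\!\!\mathbf q_j\Big)\Big],\qquad
(P_{s'}F)(\mathbf p)=\mathbb E\,F\Big(\mathbf p+\sum_{t_j>s'}\mathbf q_j\Big),
$$
where $E$ is evaluated along the walk that reaches $\mathbf p$ at time $s'$.

These averages involve disjoint intervals, so they combine into one. Collisions before $s$ can be included as well, because nothing depends on them. Now shift the integration variable to $\mathbf k=\mathbf p+\sum_{t_j>s'}\mathbf q_j$. The Jacobian is one, and the walk becomes that of Eq. (7), *whose distribution does not depend on $s$ or $s'$*. The time integrals can therefore be taken inside the average:
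$$
2\,\mathrm{Re}\int_{s<s'}ds\,ds'\,J^*(s')\cdot J(s)=\Big|\int dt\,J\Big|^2,\qquad
J(t)=e^{-\eta|t|}\,(E\psi)(\mathbf p(t))\,e^{i\theta(t)}. \tag{9}
$$

Between collisions, $\psi$ is constant and $Ee^{i\theta}=-i\,\partial_te^{i\theta}$. Summing the $n+1$ segments gives $\int dt\,J\to i\mathcal M$ as $\eta\to0$. Each segment is bounded by $4\sup|\psi|$ uniformly in $\eta$, so the limit commutes with $\mathbb E$. This establishes Eq. (8).

### C. The reduction to the geometric picture

We use Mecke's formula [20]. For a Poisson process $\Pi$ of intensity $\mu$ and any nonnegative or integrable $H$,
$$
\mathbb E\sum_{X\in\Pi}H(X,\Pi)=\int\mu(dX)\ \mathbb E\,H(X,\Pi\cup\{X\}). \tag{10}
$$
Applied to the diagonal terms $\sum_j|a_j|^2$ of Eq. (8), it gives
$$
\frac{d\sigma_{\rm geo}}{dz\,d^2k}=\int d^2b\,dt\,\rho\ \Big[P_t\frac{d\sigma_N}{dz\,d^2p}\Big](\mathbf k),\qquad
\frac{d\sigma_N}{dz\,d^2p}=\mathcal N\!\int\! d^2q\,w\,|\psi(\mathbf p)-\psi(\mathbf p-\mathbf q)|^2. \tag{11}
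$$
This is the geometric picture: production on one nucleon, followed by Poisson-distributed collisions on the way out.

The remaining terms can be bounded to all orders in opacity. Suppose that $\rho$ has a single peak along the chord, of height $\rho_0$, and let $\lambda=1/(\rho_0\sigma_0)$ be the mean free path there. Appendix A proves that, at each $\mathbf b$ and $z$,
$$
\frac{\int|d\sigma_A-d\sigma_{\rm geo}|}{\int d\sigma_{\rm geo}}\ \le\ \min\Big\{4\,\frac{\ell_c}{\lambda},\ \ 8\Big(2+\frac1\chi\Big)\frac{\ell_c^2}{\lambda^2}\Big\}, \tag{12}
$$
where the integrals run over $\mathbf k$. The bound holds for both photon polarizations and does not grow with the nuclear length.

### D. The reduction to the dipole picture

Let $\nu\to\infty$ at fixed $Q^2$ and $w$. All phases vanish and the sum in Eq. (8) telescopes:
$$
\mathcal M\to\psi(\mathbf k)-\psi(\mathbf k-\mathbf K),\qquad \mathbf K=\sum_j\mathbf q_j,\qquad \mathbb E\,e^{i\mathbf K\cdot\mathbf r}=e^{-Tv(\mathbf r)}. \tag{13}
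$$
This is the dipole formula for SIDIS [5,6]. The Cauchy-Schwarz inequality gives
$$
|\mathcal M|^2\le n\sum_j|a_j|^2. \tag{14}
$$
The right side is independent of $\nu$ and integrable over $z$, $\mathbf k$, $\mathbf b$ and the chain. By dominated convergence, the whole spectrum converges in total variation.

## IV. Implementing the interference in event generation

By Eqs. (8), (11) and (14), the exact cross section is the geometric one multiplied, event by event, by
$$
\mathcal R=\frac{|\mathcal M|^2}{\sum_j|a_j|^2},\qquad 0\le\mathcal R\le n. \tag{15}
$$
The unbounded factor $n$ can be absorbed into the sampling. Unit-weight events are then generated as follows.

1. Choose a vertex $(t_*,\mathbf b)$ with density proportional to $\rho(t_*,\mathbf b)\,[1+\chi(\mathbf b)]$.
2. Choose $(z,\mathbf p,\mathbf q)$ from the free-nucleon integrand in Eq. (11). This defines a collision at $t_*$ that takes $\mathbf p-\mathbf q$ to $\mathbf p$.
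3. Sample a Poisson chain of further collisions, both downstream and upstream of $t_*$. With probability $\chi/(1+\chi)$, add one more collision drawn from $\rho w/\chi$.
4. Reconstruct $\mathbf p(t)$ from its value just after $t_*$, and set $\mathbf k=\mathbf p(\infty)$.
5. Accept $(z,\mathbf k)$ with probability $\mathcal R/n$, where $n$ counts all collisions. Otherwise return to step 1.

To verify the algorithm, first omit the factor $1+\chi$ and the extra collision. By Eq. (10), steps 1–4 then sample the Poisson measure with weight $\sum_j|a_j|^2$. Let $\pi_l$ be the Poisson probability of $l=n-1$ further collisions, with $\pi_{-1}=0$. Restoring the two omitted ingredients replaces $\pi_l$ by
$$
\pi_l+\chi\,\pi_{l-1}=(l+1)\,\pi_l=n\,\pi_l.
$$
Trial events thus carry the weight $n\sum_j|a_j|^2$. Step 5 reduces it to $|\mathcal M|^2$, as Eq. (8) requires.

A trial evaluates a sum of $n$ terms. The acceptance rate is
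$$
\frac{\sigma_A}{A\sigma_N}\,\frac1{1+\bar\chi},\qquad \bar\chi=\frac1A\int d^2b\ T\chi, \tag{16}
$$
so the same run also determines the shadowing ratio $\sigma_A/A\sigma_N$. By symmetry, $\bar\chi$ is twice the mean number of downstream collisions. For lead, Ref. [1] quotes about one such collision at $x_B=0.1$ and $Q^2=25$ GeV$^2$ when the cutoff is $\Lambda_{\rm QCD}$. That value corresponds to $1/(1+\bar\chi)\approx1/3$.

Antiquark spectra follow from charge conjugation, and hadron spectra from convolution with fragmentation functions. Shadowing from rescattering of the pair is already contained in $\mathcal R$ and must not be applied again through a nuclear parton distribution. The collision chain is an auxiliary variable: we do not claim that it is the physical record of struck nucleons.

## V. Quark production in lepton-nucleus collisions

### A. The nuclear TMD quark distribution

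Take $m=0$ and $Q^2\to\infty$ at fixed $x_B$, $\mathbf k$ and $w$. The leading power comes from transverse photons with $z\to1$, where $dz=d\epsilon^2/Q^2$ in magnitude. Writing $d\sigma_T/d^2k=(4\pi^2\alpha_{\rm EM}e_f^2/Q^2)\,x_Bf_A$, we find
$$
x_Bf_A(x_B,\mathbf k)=\frac{N_c}{8\pi^4}\int d^2b\ \mathbb E\,W,\qquad W=\int_0^\infty d\epsilon^2\,|\mathcal M|^2. \tag{17}
$$
From here on, $\psi=\mathbf p/(p^2+\epsilon^2)$ and $E=\Delta(1+p^2/\epsilon^2)$. Since $\int d\epsilon^2|\psi|^2=1$, we have $W\le4n^2$. For one collision,
$$
W=2\Big[1-\frac{\mathbf p_0\cdot\mathbf k}{k^2-p_0^2}\ln\frac{k^2}{p_0^2}\Big]. \tag{18}
$$
By Eq. (13), the same expression with $\mathbf p_0=\mathbf k-\mathbf K$ holds for any chain as $x_B\to0$. This reproduces the small-$x$ quark distribution of Refs. [5,6], including its normalization.

There is also a bound independent of the number of collisions. If the matter on the chord lies in $0<t<L$, then every chain obeys
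$$
W\le\Big(2+\sqrt{2\pi x_Bm_NL}\Big)^2. \tag{19}
$$
To see this, split $\int dt\,J$ at $t=0$ and $t=L$. Each outer part has unit norm in $L^2(d\epsilon^2)$. In the inner part, set $\beta=\Delta/\epsilon^2$ and $s=\int_0^tp^2dt'$. Extending the $\beta$ integral to the real line and using Plancherel's theorem bounds its squared norm:
$$
\Delta\int_0^\infty d\beta\,\Big|\int ds\,\frac{\mathbf p}{p^2}\,e^{i\Delta t}e^{i\beta s}\Big|^2\le2\pi\Delta\int\frac{ds}{p^2}=2\pi\Delta L .
$$
The triangle inequality gives Eq. (19).

For $L\gg\ell_c$, the leading term of this bound reads $f_A\,dx_B\,d^2k\le2N_cV\,d^2k\,(m_Ndx_B)/(2\pi)^3$, with $V$ the nuclear volume. This is the number of available one-quark states, so Eq. (17) respects the Pauli limit at every opacity.

### B. Transverse momentum broadening

Assume now that $w(\mathbf q)=O(q^{-4-\delta})$ at large $q$ for some $\delta>0$. The eHIJING kernel satisfies this with $\delta=1/2$. Let $W_1=\int d^2q\,w\,W|_{n=1}$, which by Eq. (18) behaves as $(2/3k^2)\int d^2q\,q^2w$ at large $k$. Appendix B proves that, with all orders in opacity included,
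$$
\mathbb EW-TW_1=\frac{2}{3k^4}\int_{t_1<t_2}\!dt_1dt_2\,\hat q(t_1)\hat q(t_2)\big[1-h\big(\Delta(t_2-t_1)\big)\big]+o(k^{-4}), \tag{20}
$$
$$
h(a)=6\int_0^1d\xi\ \xi(1-\xi)(1-2\xi^2)\cos\frac a\xi . \tag{21}
$$
The first term in the bracket is the geometric picture. The function $h$ is the interference between production on two different nucleons.

Introduce the longitudinal form factor and the geometric broadening,
$$
\mathcal F(q_L)=\frac{\int d^2b\,\big|\int dt\,\rho\,e^{iq_Lt}\big|^2}{\int d^2b\,T^2},\qquad
\langle\hat qL\rangle=\frac1A\int d^2b\,dt\,\rho\int_t^\infty\!\hat q\,dt'.
$$
Integrating Eq. (20) over $\mathbf b$ and dividing by the distribution $f_N$ of $A$ free nucleons gives
$$
\frac{f_A}{Af_N}=1+\frac{C(x_B)\,\langle\hat qL\rangle}{k^2}+o(k^{-2}), \tag{22}
$$
$$
\boxed{\ C(x_B)=1-6\int_0^1d\xi\ \xi(1-\xi)(1-2\xi^2)\ \mathcal F\Big(\frac{x_Bm_N}{\xi}\Big).\ } \tag{23}
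$$
The same coefficient controls the $k^2$-weighted cross section, through which broadening is defined in the higher-twist approach [3]. Both integrals below grow as $\ln\mu^2$, and Eq. (22) implies
$$
\lim_{\mu\to\infty}\frac{\int_{k<\mu}d^2k\ k^2\,(f_A-Af_N)}{\int_{k<\mu}d^2k\ Af_N}=C(x_B)\,\langle\hat qL\rangle. \tag{24}
$$
A difference of separately normalized averages $\langle k^2\rangle$ contains, in addition, a term due to shadowing of the total rate. That term can be evaluated with Eq. (8).

For $\ell_c\ll R_A$ the form factor vanishes and $C\to1$. For $\ell_c\gg R_A$ it tends to one, and $h(0)=2/5$ gives
$$
C(x_B\to0)=\frac35. \tag{25}
$$
This limit can be checked directly in the dipole picture. The azimuthal average of Eq. (18) is $2K^2/3k^2+K^4/10k^4+\dots$, and the part of $\mathbb EK^4$ quadratic in the density is $2(\int\hat q\,dt)^2$. The nuclear correction is thus $(\int\hat q\,dt)^2/5k^4$, in agreement with Eq. (20).

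Finally, $0\le\mathcal F\le1$, and the polynomial in Eq. (23) changes sign only at $\xi=1/\sqrt2$. Integrating its positive and negative parts gives, for any nuclear shape and any $x_B$,
$$
0.53<\frac14+\frac{\sqrt2}5\ \le\ C(x_B)\ \le\ \frac{27}{20}-\frac{\sqrt2}5<1.07. \tag{26}
$$

## VI. Predictions for future $e+A$ experiments

For a uniform sphere,
$$
\mathcal F(q_L)=\frac1{a^2}\Big[1-\frac{\sin2a}{a}+\frac{\sin^2a}{a^2}\Big],\qquad a=q_LR_A. \tag{27}
$$
Equation (23) then gives $C\simeq1-1/[70\,(x_Bm_NR_A)^2]$ when $x_Bm_NR_A\gg1$. The geometric estimate of broadening is very accurate in this region, and the crossover takes place at $x_B\lesssim1/(m_NR_A)$. For lead this means $x_B\lesssim0.03$, which includes the lowest EIC bin of Ref. [1], $0.01<x_B<0.02$.

Across the transition, the mean path of the partons through the nucleus doubles from $3R_A/4$ to $3R_A/2$. The effective length in Eq. (24) instead *decreases*, from $3R_A/4$ to $9R_A/20$. Using the doubled path in $\hat qL$ would overestimate this observable by a factor $10/3$.

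An extraction that uses the geometric formula for Eq. (22) or (24) returns $C(x_B)\,\hat q$ rather than $\hat q$. The model of Ref. [1] has $\hat q\propto x_B^{-1/4}$, so the factor $3/5$ offsets the growth of $\hat q$ over a factor $(5/3)^4\approx8$ in $x_B$. Equation (23) removes this bias using only the nuclear density. It also gives a test: at equal kinematics, the broadening of different spherical nuclei, divided by $\langle\hat qL\rangle$, depends only on $x_BR_A$.

## VII. Summary and outlook

We have expressed the single-quark SIDIS cross section at any coherence length as a positive average over classical collision chains. The geometric picture consists of its diagonal terms, and the dipole picture is its limit of vanishing phases. The formula gives an exact unit-weight generator between the two regimes, a bound on the error of the geometric picture, and the closed-form correction $C(x_B)$ to the broadening.

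These results extend the production and multiple-collision stages of eHIJING. They do not replace its parton shower. Gluon radiation, valence-quark knockout and quark-antiquark correlations are not included, and we have not implemented the algorithm or compared it with data. The kernel is also taken to be independent of the longitudinal momentum transfer, and the value $3/5$ belongs to that approximation. Including this dependence and matching to a medium-modified shower are the next steps toward a complete generator at intermediate $x_B$.

## Appendix A: The error of the geometric picture

Fix $\mathbf b$ and $z$, and let $\|\cdot\|_1$ and $\|\cdot\|_2$ be norms in transverse momentum. Define
$$
d(\mathbf q)=\|\psi-\psi(\cdot-\mathbf q)\|_2,\qquad \kappa=\int d^2q\,w\,d,\qquad \Sigma=\int d^2q\,w\,d^2 .
$$
Then $\kappa^2\le\sigma_0\Sigma$, and the diagonal terms of $\mathbb E|\mathcal M|^2$ integrate to $T\Sigma$. We take $\rho$ smooth; sharp edges follow by approximation.

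Applying Eq. (10) twice, the off-diagonal terms are
$$
X=2\int dt\,\rho\,P_t\,\mathcal C\ \mathrm{Re}\,\zeta(t),\qquad
\partial_t\zeta=-(iE+\rho v)\zeta+\rho g,\qquad\zeta(-\infty)=0, \tag{A1}
$$
where
$$
g=v\psi,\qquad (\mathcal C\zeta)(\mathbf p)=\int d^2q\,w\,[\psi(\mathbf p)-\psi(\mathbf p-\mathbf q)]\cdot\zeta(\mathbf p-\mathbf q).
$$
We have $\|g\|_2\le\kappa$ and $\|\mathcal C\zeta\|_1\le\kappa\|\zeta\|_2$. The operator $P_t$ is a contraction in $L^1$, and $\|v\|\le2\sigma_0$ in both norms. Since $v\ge0$, $\mathcal K$ is a contraction in $L^2$.

To bound $\zeta$, write
$$
M=(iE+\rho v)^{-1}=E^{-1/2}BE^{-1/2},\qquad B=\big(i+\rho E^{-1/2}vE^{-1/2}\big)^{-1}.
$$
The operator added to $i$ is self-adjoint, so $\|B\|\le1$. Hence $M$ and $\partial_\rho(\rho M)=iMEM=iE^{-1/2}B^2E^{-1/2}$ both have norm at most $1/\Delta$.

The difference $\zeta-\rho Mg$ obeys the evolution equation in (A1) with source $-\dot\rho\,\partial_\rho(\rho M)g$. For a single-peaked profile it follows that
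$$
\|\zeta(t)\|_2\le\frac\kappa\Delta\Big[\rho(t)+\int_{-\infty}^t|\dot\rho|\,dt'\Big]\le\frac{2\rho_0\kappa}{\Delta}. \tag{A2}
$$
Thus $\|X\|_1\le4T\rho_0\kappa^2/\Delta$. Dividing by $T\Sigma$ gives the first bound in Eq. (12).

For the second, the imaginary part of the evolution equation gives $\mathrm{Re}\,\zeta=-E^{-1}(\partial_t+\rho v)\,\mathrm{Im}\,\zeta$. Insert this in $X$ and integrate by parts, using $\partial_tP_t=\rho vP_t$. Then
$$
\|X\|_1\le\frac{2\kappa}\Delta\,\sup_t\|\zeta\|_2\int dt\,\big(|\dot\rho|+4\sigma_0\rho^2\big)\le\frac{8\rho_0^2\kappa^2}{\Delta^2}\,(1+2\chi).
$$
Dividing by $T\Sigma$ completes the proof.

## Appendix B: The nuclear correction at large transverse momentum

### 1. Smoothness of the weight

For $l\ge j$, the term of $W$ containing $a_j\cdot a_l$ has the phase
$$
\exp\Big[i\Delta(t_l-t_j)+\frac{i\Delta}{\epsilon^2}\sum_{i=j}^{l-1}(t_{i+1}-t_i)\,p_i^2\Big].
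$$
The terms with $l<j$ are complex conjugates. We may rotate $\epsilon^2\to-i\omega$ with $\omega>0$, since the phase is bounded in the fourth quadrant and no pole is crossed. The momentum-dependent phases become damping factors $\exp[-\Delta(t_{i+1}-t_i)p_i^2/\omega]$.

On this contour, $\psi$ is bounded by $\sqrt2\,p/(p^2+\omega)$ and each damping factor by one. Each derivative with respect to $\mathbf p_i$ multiplies these bounds by at most a constant over $p_i$. Also,
$$
\int_0^\infty d\omega\,\frac{p\,p'}{(p^2+\omega)(p'^2+\omega)}\le1 .
$$
Derivatives of order $r$ with respect to the transfers therefore satisfy
$$
|\partial^rW|\le c_r\,\frac{n^{r+2}}{p_{\min}^r},\qquad p_{\min}=\min_jp_j, \tag{B1}
$$
uniformly in $\Delta$ and in the collision times.

### 2. Reduction to two soft collisions

A collision with $\mathbf q_i=0$ does not change $W$. Define $\mathcal D_iW=\frac12[W(\mathbf q_i)+W(-\mathbf q_i)]-W(\mathbf q_i=0)$. Expanding the Poisson factor $e^{-\chi}$ gives
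$$
\mathbb EW=\sum_{n\ge1}\frac1{n!}\int\prod_{i=1}^n\big[dt_i\,d^2q_i\,\rho(t_i)\,w(\mathbf q_i)\big]\ \mathcal D_1\cdots\mathcal D_nW. \tag{B2}
$$
The series converges absolutely because $|\mathcal D_1\cdots\mathcal D_nW|\le2^{n+2}n^2$. Its first term is $TW_1$.

Choose $\gamma\in(0,1)$ with $(1-\gamma)(2+\delta)>2$. Call a transfer *hard* if $q>k^{1-\gamma}$, in fixed units, and *soft* otherwise. The mean number of hard collisions is $\chi_h=o(k^{-2})$.

Terms with $n>k^\gamma/4$ sum to less than any power of $1/k$. In the others, the soft transfers add up to at most $k/4$. For $n\ge2$ there are four cases. The factors of $2^n$ and powers of $n$ in each are summable against $1/n!$.

*(i) Two or more hard transfers.* These contribute $O(\chi_h^2)=o(k^{-4})$.

*(ii) Exactly one hard transfer $\mathbf q_h$.* Pick a soft transfer $\mathbf q_s$. Equation (B1) and $W\le4n^2$ give
$$
|\mathcal D_sW|\le c\,n^4\sum_j\min(1,q_s^2/p_j^2),
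$$
with the $p_j$ evaluated at $\mathbf q_s=0$. Terms with $p_j>k/4$ contribute $O(\chi_h/k^2)$. A term with $p_j<k/4$ requires $q_h>k/2$, where $w=O(k^{-4-\delta})$. Changing variables from $\mathbf q_h$ to $\mathbf p_j$ and using
$$
\int_{p<k/4}d^2p\,\min(1,q_s^2/p^2)\le\pi q_s^2\big[1+\ln(k^2/q_s^2)\big]
$$
bounds it by $O(k^{-4-\delta}\ln k)$. Both contributions are $o(k^{-4})$.

*(iii) Three or more transfers, all soft.* Here $p_{\min}\ge3k/4$. Applying Eq. (B1) to three of the second differences gives a factor $q_1^2q_2^2q_3^2/k^6$, so the sum is $O(k^{-6})$.

*(iv) Two soft transfers.* Taylor expansion and azimuthal averaging give
$$
\mathcal D_1\mathcal D_2W=\frac{q_1^2q_2^2}{16}\Big[\nabla_{q_1}^2\nabla_{q_2}^2W\big|_{\mathbf q_1=\mathbf q_2=0}+O(k^{-4-2\gamma})\Big].
$$
Extending the second moments of $w$ to all $q$ changes the result by $o(k^{-4})$. Only this case contributes at order $k^{-4}$.

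### 3. The coefficient

For two collisions separated by $\tau$, with $\mathbf p_1=\mathbf k-\mathbf q_2$ and $\mathbf p_0=\mathbf p_1-\mathbf q_1$,
$$
W=\int d\epsilon^2\,\big[a_1^2+a_2^2+2\,a_1\cdot a_2\cos\big(E(\mathbf p_1)\tau\big)\big].
$$
We differentiate on the rotated contour and then return to the real axis. Set
$$
S=k^2+\epsilon^2,\qquad\xi=\epsilon^2/S,\qquad u=E(\mathbf k)\tau=\Delta\tau/\xi,\qquad d\epsilon^2=\frac{k^2\,d\xi}{(1-\xi)^2}.
$$

The term $a_2^2$ does not depend on $\mathbf q_1$ and drops out. For $a_1^2$, the identity $\partial_i\psi\cdot\partial_i\psi=2[\xi^2+(1-\xi)^2]/S^2$ gives $\frac14\nabla_{q_1}^2\int d\epsilon^2\,a_1^2=2/3p_1^2$. Applying $\frac14\nabla_{q_2}^2$ then gives $2/3k^4$.

For the interference term, let $\mathbf H=\cos u\ \nabla^2\psi$, where $\nabla^2\psi=-8\xi\,\mathbf k/S^2$. The operator $\frac1{16}\nabla_{q_1}^2\nabla_{q_2}^2$ produces $\frac18\big[\nabla^2\psi\cdot\mathbf H+2\,\partial_i\psi\cdot\partial_i\mathbf H\big]$, with
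$$
\nabla^2\psi\cdot\mathbf H=\frac{64\,\xi^2(1-\xi)}{S^3}\cos u,
$$
$$
\partial_i\psi\cdot\partial_i\mathbf H=\frac{16\,\xi}{S^3}\Big[(-6\xi^2+8\xi-3)\cos u+(1-\xi)(2\xi-1)\,u\sin u\Big].
$$
The integral over $\epsilon^2$ is therefore
$$
\frac4{k^4}\int_0^1d\xi\ \xi(1-\xi)(2\xi-1)\Big[(3-4\xi)\cos u+(1-\xi)\,u\sin u\Big].
$$
Using $u\sin u=\xi\,\partial_\xi\cos u$ and integrating by parts, with vanishing boundary terms, this becomes
$$
-\frac4{k^4}\int_0^1d\xi\ \xi(1-\xi)(1-2\xi^2)\cos u=-\frac{2}{3k^4}\,h(\Delta\tau).
$$
Adding the diagonal contribution $2/3k^4$ and inserting the sum in Eq. (B2) proves Eq. (20).

## References

[1] W. Ke, Y.-Y. Zhang, H. Xing and X.-N. Wang, arXiv:2304.10779.

[2] Z.-B. Kang, F. Salazar, X.-N. Wang and H. Xing, arXiv:2611.37043.

[3] X. Guo, Phys. Rev. D **58**, 114033 (1998).

[4] Z.-T. Liang, X.-N. Wang and J. Zhou, Phys. Rev. D **77**, 125010 (2008).

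[5] A. H. Mueller, Nucl. Phys. B **558**, 285 (1999).

[6] C. Marquet, B.-W. Xiao and F. Yuan, Phys. Lett. B **682**, 207 (2009).

[7] H. Duan, C. Yi, S.-W. Dai, S.-Y. Wei, W. Zhao and L. Zheng, arXiv:2609.03434.

[8] A. H. Mueller, B. Wu, B.-W. Xiao and F. Yuan, arXiv:1608.07339.

[9] B. Z. Kopeliovich, J. Raufeisen and A. V. Tarasov, Phys. Lett. B **440**, 151 (1998); Phys. Rev. C **62**, 035204 (2000).

[10] B. G. Zakharov, JETP Lett. **70**, 176 (1999).

[11] U. A. Wiedemann, Nucl. Phys. B **582**, 409 (2000).

[12] N. Armesto, F. Domínguez and A. Romero, arXiv:2603.26526.

[13] Y. Fu, Z.-B. Kang, F. Salazar, X.-N. Wang and H. Xing, arXiv:2310.12847.

[14] L. D. Landau and I. Ya. Pomeranchuk, Dokl. Akad. Nauk SSSR **92**, 535 (1953); A. B. Migdal, Phys. Rev. **103**, 1811 (1956).

[15] V. N. Baier and V. M. Katkov, Sov. Phys. JETP **26**, 854 (1968).

[16] X. Feal and R. A. Vázquez, Phys. Rev. D **98**, 074029 (2018); X. Feal, arXiv:1812.06903.

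[17] M. Rodríguez Calvo, arXiv:2611.11606.

[18] N. N. Nikolaev and B. G. Zakharov, Z. Phys. C **49**, 607 (1991).

[19] L. McLerran and R. Venugopalan, Phys. Rev. D **49**, 2233 (1994).

[20] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 4.1.
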